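\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
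\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\subjclass[2020]{53C30 (22E25 53D20 14L24)}
\title[Ricci signatures of Lie groups]{Ricci signatures of unimodular completely solvable and of semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J. Milnor listed the signatures of the Ricci forms of left-invariant metrics on Lie groups of dimension three, and A. Kremlev and Yu. Nikonorov treated dimension four. R. Arroyo and R. Lafuente solved the problem for nilpotent groups of every dimension. In work on moment polytopes, T. Goldberg found real points with prescribed moment by combining the Zariski density of a real locus with a maximum principle. We apply a similar argument to the Ricci form, and determine all Ricci signatures of every unimodular completely solvable Lie group by a closed formula. We also prove that every semisimple Lie group realizes each signature with at least one positive and two negative eigenvalues, and we determine all nondegenerate signatures of compact semisimple groups.
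\end{abstract}

\tableofcontents

\section*{Introduction}

Which signatures can the Ricci form of a left-invariant Riemannian metric on a given Lie group have? In 1976, \cite{milnor}, Milnor answered this question in dimension three. Kremlev and Nikonorov, \cite{krem}, treated dimension four, where the eigenvalues themselves have recently been studied in \cite{derd}. In 2016, \cite{dbw}, Djiadeu Ngaha, Boucetta and Wouafo Kamga proposed an answer for nilpotent groups, and Arroyo and Lafuente later settled that case, \cite{al}. To our knowledge this is the only broad class of groups for which the answer is known in all dimensions. For solvable groups there are lower bounds on the number of negative eigenvalues, \cite{nik}. For semisimple groups attention has centered on definite signatures; see \cite{dlm}, \cite{lw} and \cite{li}.

Our method resembles the proof of Goldberg's convexity theorem for the real part of a Borel invariant subvariety, \cite{gold}, which builds on \cite{brion}, \cite{os} and \cite{gs}. He obtains a real point with prescribed moment in two steps. An algebraic nonvanishing condition is checked on the complex variety, and passes to the real locus because that locus is Zariski dense. Then a norm is maximized over the real locus, and the vanishing of its derivative gives the moment. We take two similar steps, with the Ricci operator as the moment map.

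Section~\ref{sec1} fixes notation and states the earlier results and ours. Section~\ref{sec2} sets up the main tool, the moment map of a bracket framed by a flag. The main theorem is proved in Section~\ref{sec3}. Section~\ref{sec4} draws consequences for orbit closures, Section~\ref{sec5} treats semisimple groups, and Section~\ref{sec6} gives examples.

\section{Background}\label{sec1}

Let $\fg$ be a real Lie algebra of dimension $n\geq 1$, with bracket $\mu$ and Killing form $B$. An inner product on $\fg$ defines a left-invariant metric on each connected group with Lie algebra $\fg$. Write $\ric$ for its Ricci form and $\Ric$ for the corresponding symmetric operator. The \textbf{Ricci signature} is the pair $(p,q)$, where $p$ is the number of positive and $q$ the number of negative eigenvalues of $\Ric$. Let $\Sig(\fg)$ be the set of Ricci signatures of all inner products on $\fg$.

For a skew bilinear map $\nu\colon V\times V\to V$ on a Euclidean space with orthonormal basis $(e_i)$, define a symmetric operator $M_\nu$ by
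\begin{equation}\label{eqM}
\ip{M_\nu X}{X}=-\frac12\sum_i|\nu(X,e_i)|^2+\frac14\sum_{i,j}\ip{\nu(e_i,e_j)}{X}^2 .
\end{equation}
If $\fg$ is unimodular, then by \cite[Corollary 7.38]{besse},
\begin{equation}\label{eqric}
\ric(X,X)=\ip{M_\mu X}{X}-\tfrac12B(X,X).
\end{equation}

Milnor's result for unimodular groups is the following, \cite[Section 4]{milnor}.

\begin{theorem}\label{milthm}
The set $\Sig(\fg)$ is $\{(1,2)\}$ for the three-dimensional Heisenberg algebra, $\{(1,2),(0,0)\}$ for $\mathfrak e(2)$, $\{(1,2),(0,1)\}$ for $\mathfrak e(1,1)$ and $\mathfrak{sl}_2(\rr)$, and $\{(1,2),(1,0),(3,0)\}$ for $\mathfrak{su}(2)$.
\end{theorem}

In our notation, the theorem of Arroyo and Lafuente, \cite{al}, reads as follows.

\begin{theorem}\label{althm}
Let $\fg$ be nilpotent with center $\mathfrak z$, and put $c=\dim\mathfrak z$, $d=\dim\fg/[\fg,\fg]$ and $a=\dim\mathfrak z/(\mathfrak z\cap[\fg,\fg])$. Then $(p,q)\in\Sig(\fg)$ if and only if there is an integer $0\le k\le a$ with $p\geq c-k$, $q\geq d-k$ and $p+q+k\le n$.
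\end{theorem}

Now let $\fg$ be solvable. By Lie's theorem, $\fg_\cc$ has a chain of ideals with one-dimensional quotients. The \textbf{roots} of $\fg$ are the distinct linear forms by which $\fg_\cc$ acts on these quotients. The zero form is always a root. For each root $\alpha$, put
\begin{align*}
C_\alpha&=\{X\in\fg_\cc \mid [Y,X]=\alpha(Y)X\text{ for all }Y\},\\
Z_\alpha&=\{\eta\in\fg_\cc^* \mid \eta([X,Y])=\alpha(X)\eta(Y)-\alpha(Y)\eta(X)\text{ for all }X,Y\}.
\end{align*}
Let $c_\alpha=\dim_\cc C_\alpha$ and $d_\alpha=\dim_\cc Z_\alpha$, and let $a_\alpha$ be the rank of the evaluation pairing $Z_\alpha\times C_\alpha\to\cc$. For $\alpha=0$ these are the numbers $c,d,a$ above.

Recall that $\fg$ is \textbf{completely solvable} if every $\ad X$ has real eigenvalues. In that case $B$ is positive semidefinite. Any Lie algebra with $B\geq0$ is solvable, since a nonzero Levi factor contains an element with $B(X,X)<0$.

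\begin{theorem}[Main Theorem]\label{mainthm}
Let $\fg$ be unimodular with $B\geq0$, for instance unimodular and completely solvable. For integers $p,q\geq0$ and each root $\alpha$, put
\[k_\alpha=\max\{0,\ c_\alpha-p,\ d_\alpha-q\}.\]
Then $(p,q)\in\Sig(\fg)$ if and only if
\begin{equation}\label{eqmain}
k_\alpha\le a_\alpha\ \text{ for every root }\alpha,\qquad\text{and}\qquad p+q+\sum_\alpha k_\alpha\le n .
\end{equation}
\end{theorem}

Theorem~\ref{althm} is the case in which $0$ is the only root, and our proof does not use it. Two consequences can be read off at once.

\begin{corollary}
Among the Lie algebras of Theorem~\ref{mainthm}, the set $\Sig(\fg)$ depends only on $\fg_\cc$. A pair with $p+q=n$ belongs to $\Sig(\fg)$ exactly when $p\geq\max c_\alpha$ and $q\geq\max d_\alpha$.
\end{corollary}

Our second result concerns semisimple groups, compact or not.

\begin{theorem}\label{ssthm}
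If $\fg$ is semisimple, then $\Sig(\fg)$ contains every pair $(p,q)$ with $p\geq1$, $q\geq2$ and $p+q\le n$.
\end{theorem}

\begin{corollary}\label{cptcor}
Let $\fg$ be compact semisimple, and not $\mathfrak{su}(2)$. The nondegenerate Ricci signatures of $\fg$ are exactly the pairs $(p,n-p)$ with $1\le p\le n$.
\end{corollary}

\begin{remark}
We do not solve the signature problem for all Lie groups. Theorem~\ref{mainthm} leaves out the solvable algebras that are not unimodular or for which $B$ takes negative values. Theorem~\ref{ssthm} leaves out the pairs with $p=0$ or $q\le1$. By Theorem~\ref{milthm}, these pairs really do depend on the real form.
\end{remark}

\section{The moment map of a framed bracket}\label{sec2}

Let $V$ be a Euclidean space, let $L$ be $\GL(V)$ or $\SL(V)$, and let $\fp$ be the space of symmetric operators in the Lie algebra of $L$. Let $R$ be a real rational representation of $L$, with an inner product for which transposes act as adjoints. The \textbf{moment map} $\Phi\colon R\to\fp$ is defined by
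\[\tr(\Phi(x)E)=\ip{E\cdot x}{x}\qquad\text{for all }E\in\fp .\]
It is additive over orthogonal direct sums. We need four representations of $\GL(V)$:
\[
\begin{array}{c|c|c}
x& g\cdot x&\Phi(x)\\ \hline
\nu\in\Lambda^2V^*\otimes V& g\,\nu(g^{-1}\cdot,g^{-1}\cdot)&M_\nu\\
u\in\Hom(\rr^q,V)&gu&uu^t\\
\xi\in\Hom(V,\rr^p)&\xi g^{-1}&-\xi^t\xi\\
A\in\End(V)&gAg^{-1}&[A,A^t]
\end{array}
\]
The last three carry the Hilbert--Schmidt norm, and $\|\nu\|^2=\frac14\sum_{i,j}|\nu(e_i,e_j)|^2$. The first row is Lauret's observation, \cite{lauret}. To check it, let $Ee_i=w_ie_i$ and $\nu_{ij}^k=\ip{\nu(e_i,e_j)}{e_k}$. Then \eqref{eqM} gives
\begin{equation}\label{eqw}
\tr(M_\nu E)=\frac14\sum_{i,j,k}(w_k-w_i-w_j)(\nu_{ij}^k)^2=\ip{E\cdot\nu}{\nu}.
\end{equation}

\begin{definition}
A vector $v\in R$ is \textbf{stable} if, for every nonzero $E\in\fp$, it has a nonzero component in an eigenspace of $E$ on $R$ with negative eigenvalue.
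\end{definition}

The following is the form of the maximum principle that we need. It belongs to the theory of Kempf and Ness, \cite{kn}, extended to real groups in \cite{rs}. We include the proof.

\begin{lemma}\label{maxlem}
If $v$ is stable, then $e^{-\|x\|^2}$ attains a maximum on the real orbit $L\cdot v$. At a maximum point $x$ we have $\Phi(x)=0$, and the map $\fp\to\fp$, $E\mapsto\Phi(e^E\cdot x)$, has invertible derivative at $0$.
\end{lemma}

\begin{proof}
For a unit vector $E\in\fp$, the function $t\mapsto\|e^{tE}\cdot v\|^2$ is a nonnegative combination of exponentials, so it is convex. Stability, applied to $-E$, shows that it is unbounded as $t\to\infty$. Hence it exceeds $\|v\|^2$ at some $t_E>0$. This remains true for nearby unit vectors, and then by convexity for all $t\geq t_E$. The unit sphere is compact, so the polar decomposition shows that $\{g\in L\mid\|g\cdot v\|\le\|v\|\}$ is compact.

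Thus the maximum is attained, say at $x=g\cdot v$. Differentiating along $e^{tE}\cdot x$ gives $\Phi(x)=0$. If $E\neq0$ then $E\cdot x\neq0$, for otherwise the elements $e^{tE}g$ would all lie in the compact set above. Therefore
\[\frac{d}{dt}\Big|_{t=0}\tr\big(\Phi(e^{tE}\cdot x)E\big)=2\|E\cdot x\|^2>0,\]
which proves the last claim.
\end{proof}

We now attach a flag to the bracket, in the way that framings are attached to quiver representations, \cite{nak}.

\begin{proposition}\label{frameprop}
Let $\fs$ be a real Lie algebra with a positive semidefinite symmetric form $\beta$. Let $U\subset W\subset\fs$ be subspaces, with $U$ of dimension $q$ and $W$ of codimension $p$. Suppose that $U$ generates $\fs$, and that $W\cap\ker\beta$ contains no nonzero ideal of $\fs$. Then there is an inner product on $\fs$ for which the form $\ip{M_\mu\cdot}{\cdot}-\frac12\beta$ has signature $(p,q)$, where $\mu$ is the bracket of $\fs$.
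\end{proposition}

\begin{proof}
Fix any inner product on $\fs$. Choose $u\colon\rr^q\to\fs$ with image $U$, choose $\xi\colon\fs\to\rr^p$ with kernel $W$, and choose $b\colon\fs\to\rr^m$ with $|bX|^2=\frac12\beta(X,X)$. We claim that $v=(\mu,b,u,\xi)$ is stable for $\GL(\fs)$.

Suppose a nonzero symmetric $E$ violates the definition. Let $(e_i)$ be an orthonormal eigenbasis, with eigenvalues $w_i$. Then:
\begin{itemize}
\item $\mu_{ij}^k\neq0$ implies $w_k\geq w_i+w_j$;
\item $U$ lies in the span of the $e_i$ with $w_i\geq0$;
\item $b$ and $\xi$ vanish on the $e_i$ with $w_i>0$.
\end{itemize}
By the first property, the span in the second is a subalgebra. It contains $U$, so all $w_i$ are nonnegative and the largest is positive. The top eigenspace of $E$ is then an ideal, again by the first property. By the third it lies in $W\cap\ker\beta$, a contradiction.

By Lemma~\ref{maxlem}, $\Phi(g\cdot v)=0$ for some $g$. With respect to the inner product $\ip{g\,\cdot}{g\,\cdot}$, this says
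\begin{equation}\label{eqframe}
M_\mu-b^tb=\xi^t\xi-uu^t .
\end{equation}
The right side is negative definite on $U$, zero on $W\cap U^\perp$, and positive definite on $W^\perp$. It preserves these three subspaces because $U\subset W$.
\end{proof}

\begin{remark}
Here is the relation with \cite[Lemma 3.2]{gold}, where the norm of a highest weight section is maximized over a real locus. The polynomials on the space of pairs $(u,\xi)$ with $\xi u=0$ involve only highest weights with at most $p$ positive and $q$ negative entries. So an invariant polynomial $s$ of $(\mu,b,u,\xi)$ encodes highest weight vectors with the desired pattern of signs. In the Gaussian metric its squared norm is $|s|^2e^{-\|x\|^2}$, and $s$ is constant along the orbit. Stability keeps the maximum on the orbit itself, which is essential for prescribing zero eigenvalues. Closed orbits were first used to produce zero Ricci eigenvalues in \cite{al}.
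\end{remark}

\section{Proof of the main theorem}\label{sec3}

Throughout this section, $\fg$ is unimodular and $B\geq0$. We begin with three facts about roots.

\begin{lemma}\label{alglem}
\begin{enumerate}
\item[(a)] Every root vanishes on every $C_\beta$, and $Z_\alpha$ annihilates $C_\beta$ if $\alpha\neq\beta$.
\item[(b)] The kernel of each element of $Z_\alpha$ is a subalgebra. Every proper subalgebra of $\fg_\cc$ lies in the kernel of a nonzero element of some $Z_\alpha$.
\item[(c)] Every nonzero ideal of $\fg_\cc$ contains a nonzero element of some $C_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $X\in C_\beta$ spans an abelian ideal, so $\ad X$ is nilpotent and all roots vanish at $X$. For $\eta\in Z_\alpha$ we then have $\beta(Y)\eta(X)=\eta([Y,X])=\alpha(Y)\eta(X)$ for all $Y$. This proves (a). Part (c) is Lie's theorem, and the first claim of (b) is immediate.

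By Lie's theorem, a proper subalgebra acts on the quotient space with an eigenvector, so it can be enlarged by one dimension. Hence it lies in a subalgebra $\fm=\ker\eta$ of codimension one. In a chain of ideals with one-dimensional quotients, let $\fj_i$ be the first term not contained in $\fm$. Let $\alpha$ be the root on $\fj_i/\fj_{i-1}$, and choose $Y\in\fj_i$ with $\eta(Y)=1$. Then $\eta([X,Y])=\alpha(X)$ for all $X$, and in particular $\alpha(Y)=0$. The identity defining $Z_\alpha$ therefore holds on $\fm\times\fm$ and on $\fm\times\cc Y$, so $\eta\in Z_\alpha$.
\end{proof}

\begin{proposition}\label{necprop}
Every $(p,q)\in\Sig(\fg)$ satisfies \eqref{eqmain}.
\end{proposition}

\begin{proof}
Fix an inner product with Ricci signature $(p,q)$. Let $U$ be the sum of the negative eigenspaces of $\Ric$, and let $W=U+\ker\Ric$. Let $\fs$ be the subalgebra generated by $U$, and put $\fv=\fs^\perp$.

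First let $E$ be minus the orthogonal projection onto $\fv$. Since $\fv\perp U$, we have $\tr(\Ric E)\le0$. On the other hand, by \eqref{eqric}, $\tr(\Ric E)$ is the sum of $\tr(M_\mu E)$ and half the trace of $B$ on $\fv$. The latter is nonnegative. In \eqref{eqw}, the components $\fs\times\fs\to\fv$ of $\mu$ vanish. The components $\fs\times\fs\to\fs$ and $\fs\times\fv\to\fv$ have coefficient zero, and all others have positive coefficient. So all these terms vanish. Thus $\fv$ is an abelian ideal and $\fv\subset\ker\Ric$.

Next let $\fj$ be any abelian ideal of $\fg$ contained in $W$, and let $E$ be the orthogonal projection onto $\fj$. Again $\tr(\Ric E)\le0$, and $B$ vanishes on $\fj$. The only components of $\mu$ that contribute to \eqref{eqw} are $\fj^\perp\times\fj^\perp\to\fj$, and their coefficient is positive. Hence $\fj^\perp$ is a subalgebra and $\fj\subset\ker\Ric$. It follows that $U\subset\fj^\perp$, so $\fs\subset\fj^\perp$ and $\fj\subset\fv$.

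In particular, every ideal $\fj\subset\fv$ has the invariant complement $\fj^\perp\cap\fv$. So $\fv$ is a completely reducible $\fg$-module, and $\fv_\cc=\bigoplus\fv_\alpha$ with $\fv_\alpha=\fv_\cc\cap C_\alpha$. Put $l_\alpha=\dim\fv_\alpha$. Then $\sum l_\alpha\le n-p-q$, and we have three further inequalities.

A linear form on $\fv_\alpha$, extended by zero on $\fs_\cc$ and on the other $\fv_\beta$, belongs to $Z_\alpha$. Hence $l_\alpha\le a_\alpha$.

An element of $Z_\alpha$ that vanishes on $U$ and $\fv_\alpha$ is zero, by Lemma~\ref{alglem}(a) and (b). Hence $d_\alpha\le q+l_\alpha$.

If $X\in C_\alpha\cap W_\cc$, then the real and imaginary parts of $X$ span an ideal of $\fg$ inside $W$. It is abelian by Lemma~\ref{alglem}(a), so $X\in\fv_\alpha$. Hence $c_\alpha\le p+l_\alpha$.

Together these give $k_\alpha\le l_\alp\le a_\alpha$, and \eqref{eqmain} follows.
\end{proof}

For the converse we find a suitable flag over $\cc$ and then move it to the real locus.

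\begin{lemma}\label{flaglem}
Suppose \eqref{eqmain} holds. Then $\fg=\fs\oplus\fv$, where $\fs$ is a subalgebra and $\fv$ is an abelian ideal with $\fv_\cc=\bigoplus(\fv_\cc\cap C_\alpha)$. Moreover, there are subspaces $U\subset W\subset\fs$, with $U$ of dimension $q$ and $W$ of codimension $p$ in $\fs$, such that $U$ generates $\fs$ and $W$ contains no nonzero ideal of $\fg$.
\end{lemma}

\begin{proof}
Since $k_\alpha\le a_\alpha$, we can choose $k_\alpha$-dimensional subspaces $\fv_\alpha\subset C_\alpha$ and $Z'_\alpha\subset Z_\alpha$ that are dual under evaluation. We have $k_{\bar\alpha}=k_\alpha$, so the choices can be made compatibly with complex conjugation. Let $\fv_\cc=\bigoplus\fv_\alpha$, and let $\fs_\cc$ be the common kernel of all the $Z'_\alpha$. By Lemma~\ref{alglem}, these are the complexifications of an abelian ideal $\fv$ and a complementary subalgebra $\fs$. By \eqref{eqmain}, $\dim\fs\geq p+q$.

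Let $Z^0_\alpha\subset\fs_\cc^*$ consist of the elements of $Z_\alpha$ that vanish on $\fv$, and let $C^0_\alpha=C_\alpha\cap\fs_\cc$. By Lemma~\ref{alglem}(a),
\[\dim Z^0_\alpha=d_\alpha-k_\alpha\le q,\qquad\dim C^0_\alpha=c_\alpha-k_\alpha\le p .\]
Consider the variety of complex flags $U\subset W\subset\fs_\cc$ of the required dimensions. For each root $\alpha$, impose two conditions: no nonzero element of $Z_\alpha^0$ vanishes on $U$, and $W\cap C^0_\alpha=0$. By the dimension bounds, each condition defines a nonempty Zariski open set. The flag variety is irreducible and its real points are Zariski dense. So some real flag satisfies all the conditions.

If $U$ did not generate $\fs$, then $U+\fv$ would lie in a proper subalgebra of $\fg$. By Lemma~\ref{alglem}(b), a nonzero element of some $Z^0_\alpha$ would vanish on $U$. If $W$ contained a nonzero ideal of $\fg$, then $W_\cc$ would meet some $C^0_\alpha$ nontrivially, by Lemma~\ref{alglem}(c). Both possibilities have been excluded.
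\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Necessity is Proposition~\ref{necprop}. Suppose that \eqref{eqmain} holds, and take $\fs,\fv,U,W$ from Lemma~\ref{flaglem}. Choose a Hermitian product on $\fv_\cc$, compatible with conjugation, for which the $\fv_\alpha$ are orthogonal. This gives an inner product on $\fv$ for which each $\ad X|_\fv$ is normal. Define a positive semidefinite form on $\fs$ by
\[\beta(X,X)=B(X,X)+\|\ad X|_\fv\|^2 .\]
An ideal of $\fs$ inside $\ker\beta$ centralizes $\fv$, so it is an ideal of $\fg$. Hence Proposition~\ref{frameprop} applies. Give $\fs$ the resulting inner product, and declare $\fs\perp\fv$.

The map that is $1$ on $\fs$ and $-1$ on $\fv$ is an isometric automorphism, so $\ric(\fs,\fv)=0$. By \eqref{eqric}, the Ricci operator on $\fv$ is $\frac12\sum[A_i,A_i^t]$, where $A_i=\ad e_i|_\fv$ and $(e_i)$ is an orthonormal basis of $\fs$. This is zero by normality. On $\fs$, formula \eqref{eqric} gives $\ric=\ip{M_{\mu|_\fs}\cdot}{\cdot}-\frac12\beta$, which has signature $(p,q)$.
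\end{proof}

\section{Closures of orbits}\label{sec4}

The Lie algebra $\fg$ \textbf{degenerates} to $\fg_0$ if the bracket of $\fg_0$ lies in the closure of the $\GL(\fg)$-orbit of $\mu$. Nondegenerate signatures pass from $\fg_0$ to $\fg$ by continuity. The last part of Lemma~\ref{maxlem} lets us transfer degenerate ones too.

\begin{corollary}\label{degcor}
Let $\fg$ be any real Lie algebra that degenerates to an algebra $\fg_0$ as in Theorem~\ref{mainthm}. Then $\Sig(\fg)$ contains every $(p,q)$ with $p\geq\max c_\alpha(\fg_0)$, $q\geq\max d_\alpha(\fg_0)$ and $p+q\le n$.
\end{corollary}

\begin{proof}
All $k_\alpha$ vanish, so $\fv=0$ in the construction for $\fg_0$. Let $\mu_0$ be its bracket, and use the inner product satisfying \eqref{eqframe}. For a Lie bracket $\nu$, write $\Ric_\nu$ for its Ricci operator, which is a polynomial in $\nu$ by \cite[Corollary 7.38]{besse}. Consider the equation
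\[\Ric_{e^E\cdot\nu}=(\xi e^{-E})^t(\xi e^{-E})-(e^Eu)(e^Eu)^t\]
for a symmetric operator $E$. By Lemma~\ref{maxlem}, $E=0$ is a nondegenerate solution when $\nu=\mu_0$. By the implicit function theorem there is a solution for each $\nu$ near $\mu_0$, and some such $\nu$ is isomorphic to $\mu$. The right side has signature $(p,q)$ for every $E$.
\end{proof}

\begin{corollary}
A real Lie algebra of dimension $n$ that is generated by $d$ elements has an inner product with at least $n-d$ positive Ricci eigenvalues.
\end{corollary}

\begin{proof}
We may assume the generators are independent. Filter the algebra by the length of brackets in them. The associated graded algebra is a nilpotent degeneration with $d_0=d$ and $c_0\le a_0+n-d$. By Theorem~\ref{mainthm} it has the signature $(n-d,d-a_0)$. Having at least $n-d$ positive eigenvalues is an open condition.
\end{proof}

The same moment map also yields a convexity theorem for the eigenvalues themselves.

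\begin{corollary}
Let $\fg$ be as in Theorem~\ref{mainthm}, and not abelian. Consider the decreasingly ordered Ricci eigenvalues of all inner products with scalar curvature $-1$. The closure of this subset of $\rr^n$ is a convex polytope.
\end{corollary}

\begin{proof}
Choose $b$ with $|bX|^2=\frac12B(X,X)$, and put $v=(\mu,b)$. Then $\Phi(g\cdot v)$ is the Ricci operator of $g\cdot\mu$, and its trace is $-\|g\cdot v\|^2$. So our set is the image, in the Weyl chamber, of the closure of the $\GL^+(\fg)$-orbit of $[v]$ under $[x]\mapsto\Phi(x)/\|x\|^2$. Heinzner and Sch\"utzdeller, \cite{hs}, proved that this image is a convex polytope for each closed invariant semialgebraic subset of projective space with irreducible Zariski closure. Our orbit closure is such a subset.
\end{proof}

\section{Semisimple groups}\label{sec5}

The Killing form of a semisimple algebra takes negative values, so Proposition~\ref{frameprop} does not apply to its Ricci form. Instead we rescale the metric until a Heisenberg bracket dominates, and apply Lemma~\ref{maxlem} to what remains. Schur complements and the inverse function theorem were used for nilpotent groups in \cite{dbw}.

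Let $y_1,y_2\in\fg$ and $\xi\in\fg^*$, put $z=[y_1,y_2]$, and suppose that
\[\xi(y_1)=\xi(y_2)=0,\qquad\xi(z)\neq0 .\]
Put $U=\spn(y_1,y_2)$, $W=\ker\xi$ and $\omega(X,Y)=\xi([X,Y])$. The form $\omega$ is nondegenerate on $U$. Let $K$ be the $\omega$-orthogonal complement of $U$ in $W$, so that
\[\fg=U\oplus\rr z\oplus K .\]
For $w\in K$, let $A_iw$ be the $K$-component of $[y_i,w]$. Let $f_i$ be the $K$-component of $[y_i,z]$. We call the triple $(y_1,y_2,\xi)$ \textbf{general} if
\begin{enumerate}
\item[(G1)] $K$ has no proper nonzero subspace invariant under both $A_1$ and $A_2$;
\item[(G2)] $f_1$ and $f_2$ are not both zero; and
\item[(G3)] $\omega|_K\neq0$.
\end{enumerate}
The same definition makes sense over $\cc$.

\begin{proposition}\label{hubprop}
If a unimodular Lie algebra has a general triple, then it has every Ricci signature $(p,q)$ with $p\geq1$, $q\geq2$ and $p+q\le n$.
\end{proposition}

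\begin{proof}
Normalize $\xi(z)=1$. The pair $(A_1,A_2)$ is stable for $\SL(K)$, for otherwise the top eigenspace of some nonzero traceless symmetric operator would contradict (G1). By Lemma~\ref{maxlem}, we can choose an inner product on $K$ such that the map
\[E\longmapsto\sum_i[A_i^E,(A_i^E)^t],\qquad A_i^E=e^EA_ie^{-E},\]
on traceless symmetric operators vanishes at $0$ and has invertible derivative there. Extend this inner product to $\fg$ so that $y_1,y_2,z$ are orthonormal and orthogonal to $K$.

For small $s,t>0$, put $\lambda=s^{-2}t^{-1}$ and $\kappa=s^{-1}t^{-1}$. Let $g$ act by $1$ on $U$, by $\lambda$ on $z$, and by $\kappa e^E$ on $K$. Apart from the action of $e^E$, passing from $\mu$ to $g\cdot\mu$ multiplies the components of the bracket by the factors below. A dash marks a component that is zero.
\[
\begin{array}{c|ccc}
&\to U&\to z&\to K\\ \hline
U\times U&-&\lambda&-\\
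U\times z&s^2t&1&s\\
U\times K&st&-&1\\
z\times K&s^3t^2&st&s^2t\\
K\times K&s^2t^2&t&st
\end{array}
\]
Thus $g\cdot\mu=\lambda\mu_H+\nu$, where $\mu_H$ is the Heisenberg bracket $\mu_H(y_1,y_2)=z$, and $\nu$ is smooth in $E$ and polynomial in $s,t$.

The right side of \eqref{eqric} defines a symmetric operator $\rho(\nu)$ for any skew bilinear map $\nu$, and $\rho$ is quadratic. Write
\[\Ric_{g\cdot\mu}=\lambda^2\rho(\mu_H)+\lambda\rho_1+\rho(\nu).\]
The operator $\rho(\mu_H)$ is $\frac12\diag(-1,-1,1)$ on $U\oplus\rr z$ and zero on $K$. The $K\times K$ block of $\rho_1$ vanishes, since $\mu_H$ does not involve $K$. The off-diagonal block of $\rho_1$ involves only the components $U\times K\to z$, $U\times U\to K$ and $z\times K\to U$ of $\nu$, so it is divisible by $st$. Relative to $(U\oplus\rr z)\oplus K$, we therefore have
\[\Ric_{g\cdot\mu}=\begin{pmatrix}\lambda^2P&\lambda C^t\\ \lambda C&\rho(\nu)_{KK}\end{pmatrix}.\]
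Here $P$ and $C$ are polynomial in $s,t$, the block $C$ is divisible by $st$, and $P=\frac12\diag(-1,-1,1)$ at $s=t=0$. For small $E,s,t$, the Ricci signature is thus $(1,2)$ plus the signature of the Schur complement
\[\Sigma=\rho(\nu)_{KK}-CP^{-1}C^t .\]
The operator $\Sigma$ extends smoothly to a neighborhood of $(E,s,t)=(0,0,0)$.

When $st=0$, the operator $\nu(w,\cdot)$ is nilpotent for each $w\in K$, since it maps $U\to K\to\rr z\to0$. So the Killing form term drops out, and \eqref{eqM} gives
\begin{equation}\label{eqSigma}
2\Sigma=\sum_i[A_i^E,(A_i^E)^t]+s^2\sum_i(e^Ef_i)(e^Ef_i)^t-t^2\,\Omega_E^t\Omega_E\qquad(st=0).
\end{equation}
Here $\Omega_E$ is the skew operator of the form $\omega(e^{-E}\cdot,e^{-E}\cdot)$ on $K$.

By the implicit function theorem, for small $s,t$ and each small traceless symmetric $T$, there is a smooth choice $E=E(T,s,t)$ with
\[\Sigma=T+\sigma(T,s,t)\,I\]
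for a smooth real function $\sigma$. Take traces in \eqref{eqSigma}. By (G2), $\sigma(T,s,0)>0$ for $s>0$. By (G3), $\sigma(T,0,t)<0$ for $t>0$. By continuity, there are two small points $(s_\pm,t_\pm)$ in the open positive quadrant, and some $\delta>0$, such that $\pm\sigma(T,s_\pm,t_\pm)>\delta$ for all sufficiently small $T$. Along the segment joining these points, $\sigma$ takes every value in $[-\delta,\delta]$. Hence every sufficiently small symmetric operator on $K$ occurs as $\Sigma$ with $s,t>0$, and so every signature does.
\end{proof}

It remains to find a general triple. As in Lemma~\ref{flaglem}, we work over $\cc$ and then use Zariski density.

\begin{lemma}\label{genlem}
Every real semisimple Lie algebra of dimension greater than three has a general triple.
\end{lemma}

\begin{proof}
The complex triples with $\xi\neq0$ and $\xi(y_1)=\xi(y_2)=0$ form a vector bundle over $\fg_\cc^*\setminus\{0\}$. This variety is irreducible, with Zariski dense real points. Where $\xi(z)\neq0$, each of (G1)--(G3) is Zariski open; for (G1) this follows from Burnside's theorem. A real triple that is general over $\cc$ is general over $\rr$. So it suffices to show that each condition holds for some complex triple.

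Let $\ft$ be a Cartan subalgebra of $\fg_\cc$, of dimension $r\geq2$. Let $\fm$ be the sum of its root spaces, of dimension $N\geq2r$. In this proof $\alpha$ runs over the $N$ roots of $\ft$ on $\fm$.

For (G3), let $\xi$ be Killing dual to a regular $\zeta\in\ft$ with $B(\zeta,\zeta)\neq0$. The radical of $\omega$ is $\ft$, and $W+\ft=\fg_\cc$. So $\omega|_W$ has rank $N\geq4$. Hence there are $y_1,y_2\in W$ with $\xi(z)\neq0$, and $\omega|_K\neq0$.

For the other two conditions, choose $H\in\ft$ with the numbers $\alpha(H)$ pairwise distinct, and choose nonzero root vectors $y_\alpha$. Put
\[y_1=H,\qquad y_2=y=\sum_\alpha y_\alpha,\qquad v(x)=\sum_\alpha\frac{y_\alpha}{\alpha(H)-x}.\]
Then $z=\sum\alpha(H)y_\alpha$ and $[H,v(x)]=x\,v(x)+y$. Let $x_1,\dots,x_{N-2}$ be distinct nonzero numbers, different from all $\alpha(H)$. The vectors $y,z,v(x_1),\dots,v(x_{N-2})$ form a basis of $\fm$, since a linear relation would give a polynomial of degree less than $N$ with $N$ zeros. Choose $\xi$ with kernel
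\[W=\ft\oplus\spn\big(y,v(x_1),\dots,v(x_{N-2})\big).\]
Then $\xi(z)\neq0$. Also $[H,z]=\sum\alpha(H)^2y_\alpha$ is not in $\spn(H,y,z)$, so (G2) holds.

We next observe that, for $H'\in\ft$ and $x\neq0$,
\begin{equation}\label{eqstar}
[H',y]\in\spn(y,z,v(x))\quad\Longrightarrow\quad H'\in\cc H .
\end{equation}
Indeed, suppose $\alpha(H')=b_0+b_1\alpha(H)+b_2/(\alpha(H)-x)$ for all $\alpha$. Adding the equations for $\alpha$ and $-\alpha$ gives $b_0+b_2x/(\alpha(H)^2-x^2)=0$. The numbers $\alpha(H)^2$ take at least two values, so $b_0=b_2=0$ and $H'=b_1H$.

Let $h(x)=\sum_\alpha[y_{-\alpha},y_\alpha]/(\alpha(H)-x)$ be the $\ft$-component of $[y,v(x)]$. The residues of $h$ span $\ft$, so its values do too. Likewise the values of $v$ span $\fm$. We claim that generic $x_1,\dots,x_{N-2}$ have two properties:
\begin{enumerate}
\item[(i)] the vectors $h(x_j)$ span $\ft$;
\item[(ii)] for all $j\neq k$, the vector $[h(x_j),y]$ is not in the span of $y$, $z$ and the $v(x_l)$ with $l\neq k$.
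\end{enumerate}
Property (i) holds generically because $N-2\geq r$. For (ii), fix $j\neq k$ and choose $x_j$ with $h(x_j)\notin\cc H$. By \eqref{eqstar}, the vectors $y,z,v(x_j),[h(x_j),y]$ are independent. We can choose the $N-4$ numbers $x_l$ with $l\neq j,k$ so that the $v(x_l)$ complete them to a basis of $\fm$. This is a nonempty Zariski open condition, and the claim follows.

Now let $K'\subset K$ be invariant under $A_1$ and $A_2$, and put $F=U\oplus K'$. Then $[U,F]\subset F+\cc z$. The operator $\ad H$ induces an endomorphism of $W/U\cong\fg_\cc/(U+\cc z)$ that preserves $F/U$. It is zero on $\ft/\cc H$, and has the eigenvalue $x_j$ on $v(x_j)$. Therefore
\[F=\ft_0\oplus\spn\big(y,\ v(x_j): j\in J\big)\]
for some set $J$ and some subspace $\ft_0\subset\ft$ containing $H$.

If $J$ is empty, then $[\ft_0,y]\subset\spn(y,z)$, so $F=U$ by \eqref{eqstar}. If $j\in J$, then $[y,v(x_j)]\in F+\cc z$, so $h(x_j)\in\ft_0$ and $[h(x_j),y]\in F+\cc z$. By (ii), $J$ contains every index. Then $\ft_0=\ft$ by (i), so $F=W$. This proves (G1).
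\end{proof}

\begin{proof}[Proof of Theorem~\ref{ssthm}]
For $n=3$ this is contained in Theorem~\ref{milthm}. For $n>3$, combine Lemma~\ref{genlem} with Proposition~\ref{hubprop}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cptcor}]
Bochner's theorem, \cite[Theorem 1.84]{besse}, excludes $p=0$. The inner product $Q=-B$ gives $p=n$, and Theorem~\ref{ssthm} gives $1\le p\le n-2$. It remains to obtain $p=n-1$.

Fix a maximal torus and a root plane $\Pi$. Since the rank is at least two, there is a $Q$-unit vector $Z$ in the torus such that $\ad Z$ has eigenvalues $\pm i\theta$ on $\Pi$ with $0<\theta^2<1/32$. Let $\fm$ be the $Q$-orthogonal complement of $Z$. Let $E$ be a symmetric operator on $\fm$ with eigenvalues $\pm1$ on $\Pi$ and zero on $\Pi^\perp$.

For $t>0$, put $\delta=t^2/(32\theta^2)$. Use the inner product with $Z\perp\fm$ and $|Z|=t$ that equals $Q(e^{\delta E}\cdot,e^{\delta E}\cdot)$ on $\fm$. In an orthonormal frame, $\ad Z|_\fm$ becomes $J=e^{\delta E}(\ad Z)e^{-\delta E}$, and
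\[[J,J^t]=2\theta^2\sinh(4\delta)E,\qquad\|\tfrac12(J+J^t)\|^2=2\theta^2\sinh^2(2\delta).\]
Let $\nu$ be the $\fm$-component of the bracket on $\fm$. By \eqref{eqric}, as $t\to0$ the compression of $\Ric$ to $\fm$ tends to
\[M_\nu+\tfrac12I+\lim\frac{[J,J^t]}{2t^2}=M_\nu+\tfrac12I+\tfrac18E,\]
where $M_\nu$ is computed with $Q$. Since $Q(\nu(\cdot,\cdot),\cdot)$ is alternating, \eqref{eqM} gives $M_\nu\geq-\frac14I$. So the limit is positive definite. On the other hand,
\[\ric(Z,Z)=-\|\tfrac12(J+J^t)\|^2+\frac14\sum_{i,j}\ip{[e_i,e_j]}{Z}^2,\]
where $(e_i)$ is an orthonormal basis of $\fm$. Hence $t^{-4}\ric(Z,Z)\to\frac14-\frac1{128\theta^2}<0$. For small $t$ the signature is $(n-1,1)$.
\end{proof}

\section{Examples}\label{sec6}

Let $\fg=\rr^{r-1}\ltimes\rr^r$, where $\rr^{r-1}$ acts as the traceless diagonal matrices and $r\geq2$. For the zero root, $(c_0,d_0,a_0)=(0,r-1,0)$. Each of the $r$ nonzero roots has $(c_\alpha,d_\alpha,a_\alpha)=(1,2,1)$. By Theorem~\ref{mainthm}, the signatures are $(0,r-1)$, together with all $(p,q)$ such that
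\[p\geq1,\qquad q\geq\max\{2,r-1\},\qquad p+q\le2r-1 .\]
For $r=2$ this is Milnor's list for $\mathfrak e(1,1)$. The algebra $\mathfrak e(2)$ has the same complexification and a different list, so the hypothesis $B\geq0$ cannot be dropped from Theorem~\ref{mainthm}.

Multiple roots can make the set of signatures very thin. Let $\fg=\rr\ltimes\rr^{2m}$, where the generator is diagonal with eigenvalues $1$ and $-1$, each of multiplicity $m$. The zero root has $(c_0,d_0,a_0)=(0,1,0)$, and the two nonzero roots have $(c_\alpha,d_\alpha,a_\alpha)=(m,m+1,m)$. Conditions \eqref{eqmain} become $q\geq1$ and
\[p+q+2\max\{0,\ m-p,\ m+1-q\}\le2m+1 .\]
So the signatures are exactly the pairs $(j,j+1)$ with $0\le j\le m$.

At the other extreme, let $\fg=\rr\ltimes_D\rr^m$ with $m\geq2$, where $D$ has a cyclic vector. Writing $\epsilon D$ as a companion matrix and letting $\epsilon\to0$ shows that $\fg$ degenerates to the standard filiform algebra, which has $c_0=1$ and $d_0=2$. By Corollary~\ref{degcor}, every signature with $p\geq1$, $q\geq2$ and $p+q\le m+1$ occurs, whatever the eigenvalues of $D$.

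Finally, Theorem~\ref{ssthm} shows that every semisimple group has a left-invariant metric whose Ricci form has rank three. It also has one with $n-1$ negative Ricci eigenvalues. For compact groups, Bochner's theorem shows that this number cannot be increased.

\end{document}
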